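# Tight bounds for the maximum-latency price of anarchy and Braess's paradox in multicommodity networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** For nonatomic selfish routing with $n$ vertices, $m$ edges and $k$ commodities, the worst price of anarchy for maximum latency was known to lie between $2^{\Omega(n)}$ and $2^{O(\min\{kn,\,m\log n\})}$. We determine the exponent up to a constant factor, simultaneously in all three parameters, for directed and for undirected networks. In particular, the worst case on $n$ vertices is $2^{\Theta(n^2)}$. The same bounds hold for Braess's paradox in directed networks, where deleting one arc can improve every commodity by this factor.

## 1. Introduction

An instance consists of a directed or undirected graph, commodities $(s_i,t_i)$ with demands $r_i>0$, and continuous nondecreasing latency functions $\ell_e\ge0$. A flow $f$ distributes each demand over simple $s_i$–$t_i$ paths. Edge $e$ then has latency $\ell_e(f_e)$, where the load $f_e$ counts both directions if $e$ is undirected. A flow is *Nash* if it uses only shortest paths for these latencies. Nash flows exist, and each commodity has the same latency in all of them.

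Let $M(f)$ be the largest latency of a path used by $f$. The *price of anarchy* (PoA) is $M(f)/\min_gM(g)$, where $f$ is Nash.

### Previous results

Lin, Roughgarden, Tardos and Walkover [9] proved the following for directed networks.

- With one commodity, the worst PoA is $n-1$.
- There are two-commodity networks with $O(p)$ vertices and edges in which the PoA and the severity of Braess's paradox are $2^{\Omega(p)}$.
- Both quantities are always $2^{O(\min\{kn,\,m\log n\})}$.

These bounds match for constant $k$. They leave open whether the exponent grows with the number of commodities at all. To my knowledge, neither multicommodity bound has been improved since its first appearance in 2005.

### New results

For $m\ge n$, put
$$\kappa=\min\{k,n\},\qquad \bar m=\min\{m,\kappa n\},\qquad \Phi=\bar m\log_2\frac{2\kappa n}{\bar m}.$$
All implied constants below are absolute.

**Theorem 1.** Let $n$ be sufficiently large and $m\ge n$. The worst PoA over instances with at most $n$ vertices, $m$ edges and $k$ commodities is $2^{\Theta(\Phi)}$. This holds for directed networks when $k\ge2$ and for undirected networks when $k\ge3$. Undirected instances with $k\le2$ have PoA at most $n-1$.

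**Theorem 2.** There is a constant $k_0$ such that the following holds for $n,k\ge k_0$ and $m\ge n$. Some instance on a simple acyclic digraph, with at most $n$ vertices, $m$ arcs and $k$ commodities, gives *every* commodity Nash latency $2^{\Omega(\Phi)}$. After one arc is deleted, every commodity has Nash latency at most $1$.

Theorem 2 is optimal by Theorem 1, since a Nash flow of a subnetwork is a flow of the whole network. The table lists some special cases. Its entries bound the logarithm of the worst directed PoA.

| Regime | Lower bound [9] | Upper bound [9] | This paper |
|---|---|---|---|
| $2\le k\le n$, $m=kn$ | $\Omega(n)$ | $O(kn)$ | $\Theta(kn)$ |
| $k=m=n^2$ | $\Omega(n)$ | $O(n^2\log n)$ | $\Theta(n^2)$ |
| $2\le k\le n$, $m=n$ | $\Omega(n)$ | $O(n\min\{k,\log n\})$ | $\Theta(n\log k)$ |

### Method and credit

A related argument appears in the analysis of atomic ring routing by Chen, Doerr, Hu, Ma, van Stee and Winzen [3]. They absorb into the latency functions all traffic that is routed identically in the equilibrium and the optimum. Every remaining player uses one side of the ring at equilibrium and the other side in the optimum. They then sum these players' Nash inequalities.

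Similar steps occur in both of our bounds. For the upper bound, the summed inequality confines the Nash latencies to a polytope. For the lower bound, we overlay many rings whose two sides are tied in length. We combine the switches between tied routes so that the optimum relieves every costly edge but one. Traffic common to both flows is absorbed into the latency functions.

Several other ingredients have precedents. Linear programming and determinants were used for the upper bound in [9]. Convex weights on lattice lines and alternating steps come from distance preservers and shortcut sets [4, 5]. The eigenvalue estimate is in the style of the trace bound [2]. Compression by identifying vertices parallels Newman's construction of small complexes with large torsion [10]. Section 2.2 uses the sum-and-difference device of two-commodity flow theory [6]. Shortest-path systems forcing weights $2^{\Omega(n)}$ appear in [1, 11], and the gadgets of [11] resemble our wires and our three-commodity example. Encoding linear equations in multicommodity flows goes back to Itai [7].

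## 2. Upper bounds

Let $f$ be Nash, let $g$ be any flow, and put $\mu=M(g)$. Delete the edges used by neither flow. Call $e$ *light* if $f_e\le g_e$. A light edge is used by $g$, so $\ell_e(f_e)\le\ell_e(g_e)\le\mu$.

### 2.1 General networks

**Proposition 3.** In directed and undirected networks,
$$M(f)\le\mu\cdot\min\Big\{mn^2\binom{\kappa n+m}{m},\ \kappa n\,2^{\kappa n}\Big\}.$$

This gives the upper bound $2^{O(\Phi)}$. For $m\le\kappa n$, use $\binom{\kappa n+m}{m}\le(2e\kappa n/m)^m$. Otherwise use the second term.

*Proof.* Let $\mathcal Q$ be the polyhedron of weights $w\ge0$ for which all paths used by $f$ are shortest and $w_e\le\mu$ on light edges. It contains the Nash latencies. Summing the shortest-path inequalities gives
$$\sum_e(f_e-g_e)w_e\le0\qquad(w\in\mathcal Q).$$
Non-light edges have positive coefficients here, so $\mathcal Q$ is bounded. It therefore suffices to bound the $s_i$–$t_i$ distances at a vertex $w$ of $\mathcal Q$.

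Call $e$ *fixed* if $w_e\in\{0,\mu\}$. There are at most $\kappa$ distinct sources. For each source $s$, let $d_s$ be the $w$-distance from $s$. Let $D_s$ be the digraph, on the vertices reachable from $s$, of all traversals $u\to v$ of edges $e$ with $d_s(v)-d_s(u)=w_e$. It contains all shortest paths from $s$ and a spanning arborescence $T_s$. A non-fixed edge has positive weight, so it gives at most one arc of $D_s$.

Since $w$ is a vertex, the following holds.

$(*)$ If $x\in\mathbb R^E$ vanishes on fixed edges and is a potential difference on every $D_s$, then $x=0$.

Indeed, $w\pm\varepsilon x$ preserves every constraint that is tight at $w$.

*First bound.* For each $s$ and each fundamental cycle of $D_s$ with respect to $T_s$, the signed sum of $w$ around the cycle is zero. Regard these as equations in the non-fixed weights. The right sides have absolute value at most $n\mu$. By $(*)$ the system has full column rank, so we can choose a nonsingular square subsystem.

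Consider a minor of this subsystem with $m_s$ rows from source $s$. These rows form a totally unimodular block, since they come from a fundamental cycle matrix. The block has at most $n+m_s$ nonzero columns. Laplace expansion along the blocks bounds the absolute value of the minor by
$$\prod_s\binom{n+m_s}{m_s}\le\binom{\kappa n+m}{m}.$$
Cramer's rule gives $w_e\le mn\mu\binom{\kappa n+m}{m}$, and a path has fewer than $n$ edges.

*Second bound.* Use the at most $\kappa n$ numbers $d_s(v)$ as unknowns, with the following equations.

- $d_s(s)=0$.
- The potential difference on an arc of $D_s$ coming from a fixed edge equals that edge's weight.
- Arcs in different digraphs $D_s$ coming from the same non-fixed edge have equal potential differences.

A homogeneous solution defines a vector $x$ as in $(*)$, with $x_e=0$ if $e$ gives no arc. Hence $x=0$, and the potentials vanish along each $T_s$. So the system has full column rank. Its rows are integral of Euclidean norm at most $2$, and its right sides are $0$ or $\mu$. Cramer's rule and Hadamard's inequality give $d_s(v)\le\kappa n2^{\kappa n}\mu$. ∎

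### 2.2 Two undirected commodities

**Proposition 4.** If the network is undirected and $k\le2$, then $M(f)\le(n-1)\mu$.

*Proof.* Work in the component containing a longest path $P$ used by $f$. Let $d_1,d_2$ be the Nash distances from the two sources, taking $d_2=0$ if the component contains only one commodity. Put $\alpha=(d_1+d_2)/2$ and $\beta=(d_1-d_2)/2$. Both functions are monotone along every path used by $f$. For differences between any two vertices,
$$|\Delta\alpha|+|\Delta\beta|=\max\{|\Delta d_1|,|\Delta d_2|\}.$$

Fix a spanning forest $T$ of the light edges. Consider a threshold cut of $\alpha$ or $\beta$ that separates the ends of $P$. Every path of $f$ crosses it at most once. So the load of $f$ on the cut equals the separated demand, and is at most the load of $g$. Some light edge therefore crosses the cut, and hence so does an edge of $T$. Integrating over all thresholds gives
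$$M(f)\le\sum_{e\in T}\big(|\Delta_e\alpha|+|\Delta_e\beta|\big)\le\sum_{e\in T}\ell_e(f_e)\le(n-1)\mu.\qquad∎$$

## 3. From forced weights to bad equilibria

A *scheme* consists of a graph, terminal pairs, a nonempty set of *designated* paths for each pair, a set $Z$ of edges, and a *seed* edge $e_0$. A weighting $w\ge0$ is *admissible* if all designated paths are shortest, $w$ vanishes on $Z$, and $w(e_0)=1$.

**Lemma 5.** Suppose that an admissible weighting exists. Then there are an admissible $w$, positive demands, and flows $f,g$ for these demands on $w$-shortest paths, such that
$$f_e-g_e=1\quad\text{whenever }e\ne e_0\text{ and }w_e>0.$$
Consequently, if every admissible weighting has an edge of weight at least $\Gamma>1$, then some instance with this graph and these terminals has PoA at least $\Gamma$.

*Proof.* The admissible weightings form a nonempty polyhedron in the nonnegative orthant. Let $w$ be a vertex. The normals of the constraints tight at $w$ span $\mathbb R^E$, so we can write
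$$\mathbf 1=\sum_j\lambda_j(\chi_{P_j}-\chi_{Q_j})+\eta.$$
Here $P_j,Q_j$ are $w$-shortest paths of one commodity, $\chi$ denotes an incidence vector, and $\eta$ is supported on $e_0$ and the edges of weight zero. Exchanging $P_j$ and $Q_j$ where necessary, we may assume $\lambda_j\ge0$.

Let $f$ send $\lambda_j$ along $P_j$, and let $g$ send it along $Q_j$. To make all demands positive, add to both flows one unit on a designated path of each commodity. This proves the first claim.

Now set $\ell_{e_0}\equiv1$, and $\ell_e(x)=w_e\max\{0,x-g_e\}$ for $e\ne e_0$. Under $f$ the latencies equal $w$, so $f$ is Nash. It uses the heaviest edge, so $M(f)\ge\Gamma$. Finally, $M(g)\le1$. ∎

It remains to construct small schemes that force large weights. We build a linear system with large gain (Section 4), realize it by rings (Section 5), and fold many copies onto few vertices (Section 6).

## 4. A linear system with large gain

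A *program* has a simple acyclic digraph $X$ with a real variable $z_e$ on each arc. It has further real variables called *registers*, including $y_{\rm in}$ and $y_{\rm out}$. Its equations are of two kinds:

- a signed sum of at most three distinct registers is zero;
- $y=z(P)$, where $y$ is a register and $z(P)$ is the weight of a nontrivial directed path $P$ of $X$.

Its *size* is the total number of vertices, arcs, registers and equations. A solution is *geodesic* if each path occurring in an equation is $z$-shortest between its ends. The program has *gain* $\Lambda>0$ if every solution has $y_{\rm out}=\Lambda y_{\rm in}$, and some geodesic solution has $y_{\rm in}=1$.

**Lemma 6.** There are constants $\delta>0$ and $N_0\ge2$ such that for every $N\ge N_0$ some program of size at most $N$ has gain at least $N^{\delta N}$.

The bound $2^{\Omega(\kappa n)}$ for dense networks needs only the program $y=y_{\rm in}$, $y_{\rm out}=y+y_{\rm in}$, which has gain $2$. Lemma 6 supplies the logarithmic factor in $\Phi$.

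*Proof.* We use two ways to compute an integer linear form in $p$ registers with coefficients of absolute value at most $L$. Repeated doubling costs size $O(p\log 2L)$. Alternatively, let $b_j$ be the signed sum of the registers with coefficient $\pm j$. The identity $\sum_jjb_j=\sum_j(b_j+\dots+b_L)$ then gives cost $O(p+L)$.

**Step 1: a cheap matrix with large determinant.** Let $q$ be large and $d=q^6$. For $(a,b,s,t)\in[q^2]^2\times[q]^2$, define a *line* to be the directed path with vertices
$$\big(j,\ a+\lceil j/2\rceil s,\ b+\lfloor j/2\rfloor t\big),\qquad j=0,\dots,2q.$$
Let $X_0$ be the union of these $d$ lines. It has at most $2q\cdot(2q^2)^2\cdot q=8d$ arcs. Give each arc the weight $z^0_e$ equal to the square of its step, $s$ or $t$. By strict convexity, each line is the unique $z^0$-shortest path between its ends.

An arc lies on at most $q$ lines. Two distinct arcs of a line determine $s$ and $t$, and hence the line. Let $Y$ be the line–arc incidence matrix. Then $YY^\top$ has diagonal entries $2q$ and off-diagonal entries in $\{0,1\}$, with at most $2q^2$ ones per row. Its eigenvalues therefore satisfy
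$$\sum_i(\lambda_i-2q)^2\le2q^2d,$$
so at least $d/9$ of them are at least $q/2$. Thus $\det(\mathrm{Id}+YY^\top)\ge(q/2)^{d/9}$.

By Cauchy–Binet, this determinant is the sum of the squares of all minors of $Y$. There are at most $2^{9d}$ minors. So for large $q$, some square submatrix $A$, of order $\nu\le d$, has
$$|\det A|\ge q^{d/20}=d^{d/120}.$$

A program can multiply a vector $x$ of registers by $A$ at cost $O(d)$. Take two fresh copies of $X_0$, with variables $z'$ and $z''$. Read every arc and every line of both copies into a register. Impose $z'_e-z''_e=x_e$, with right side zero if $e$ is not a column of $A$. The entries of $Ax$ are then differences $z'(P)-z''(P)$. For any $x$, the choice $z''=Kz^0$, $z'=Kz^0+x$ is geodesic when $K$ is large. Single arcs are shortest paths because $X_0$ is layered.

**Step 2: coprime minors.** We change the three central diagonals of $A^d$ to obtain an integer matrix $B=A^d+R$. Write $D_i$ for its leading principal minors, with $D_0=1$. We shall arrange that
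$$|R_{ij}|\le d^5,\qquad |D_\nu|\ge|\det A|^d,\qquad\gcd(D_\nu,D_{\nu-1})=1.$$
We use Iwaniec's theorem [8]: there is an absolute constant $C$ such that, for every integer $D\ne0$, every interval of length $C\log^2(2|D|)$ contains an integer coprime to $D$.

At stage $i=1,\dots,\nu$ we make $D_i$ nonzero and coprime to $D_{i-1}$, leaving the earlier minors unchanged. For $i\ge2$, the Desnanot–Jacobi identity gives
$$D_iD_{i-2}\equiv-UV\pmod{D_{i-1}}.$$
Here $U$ is the minor of the leading $i\times i$ block without row $i$ and column $i-1$, and $V$ is the minor without row $i-1$ and column $i$.

Adding $s$ to entry $(i-1,i)$ adds $sD_{i-2}$ to $U$ and leaves $V$ unchanged. Since $D_{i-2}$ is invertible modulo $D_{i-1}$, Iwaniec's theorem gives an $s$ of size $O(\log^2(2|D_{i-1}|))$ that makes $U$ coprime to $D_{i-1}$. Treat $V$ in the same way, using entry $(i,i-1)$. Now $\gcd(D_i,D_{i-1})=1$, which is automatic when $i=1$. If $D_i=0$, add $\pm1$ to entry $(i,i)$. This makes $D_i$ nonzero and preserves its residue modulo $D_{i-1}$.

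At each change, both a nonnegative and a nonpositive increment are available. The full determinant is affine in the entry, so one of the two does not decrease its absolute value. We choose that one. Inductively, all entries are at most $2d^d$ in absolute value. Hence $\log(2|D_{i-1}|)=O(d^2\log d)$, and each increment has size $O(d^4\log^2d)\le d^5$.

**Step 3: the program.** Consider the system
$$x_{t+1}=Ax_t\quad(0\le t<d),\qquad x_d+Rx_0=u\,\mathbf e_\nu,$$
in the unknowns $u\in\mathbb R$ and $x_0,\dots,x_d\in\mathbb R^\nu$. A program of size $O(d^2)$ imposes it, using Step 1 for $A$ and doubling for $R$.

Let $S$ be the matrix of this system. Its kernel is spanned by the integer vector $\xi$ with $u=D_\nu$ and $x_0=\operatorname{adj}(B)\mathbf e_\nu$. The last entry of $x_0$ is $D_{\nu-1}$. By Step 2, some integer vector $c$ satisfies $c\cdot\xi=1$.

Write $c=\xi/\|\xi\|_2^2+S^\top\lambda$, and put $c'=c-S^\top\lfloor\lambda\rfloor$. Then $c'$ is integral and $c'\cdot\xi=1$. Moreover, $|c'_j|$ is at most one plus the absolute sum of column $j$ of $S$. So $|c'_j|=O(d^5)$ on the at most $d$ coordinates of $x_0$, and $|c'_j|\le d+2$ on the other $O(d^2)$ coordinates. Using doubling for the former and grouping for the latter, we compute
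$$y_{\rm in}=c'\cdot(u,x_0,\dots,x_d)$$
at cost $O(d^2)$. Set $y_{\rm out}=\operatorname{sign}(D_\nu)\,u$.

Every solution restricts to a multiple $t\xi$, and then $y_{\rm in}=t$ and $y_{\rm out}=t|D_\nu|$. By Step 1, $\xi$ extends to a geodesic solution. The program has size $O(d^2)$ and gain at least $d^{d^2/120}$. Taking $q$ to be the integer part of a suitable constant times $N^{1/12}$ proves the lemma. ∎

## 5. Realizing a program by rings

In Sections 5 and 6, graphs are acyclic and weights may be negative.

A subgraph $F$ is *balanced* if some potential $\pi:V(F)\to\mathbb R$ satisfies $w(uv)=\pi(v)-\pi(u)$ on its arcs. It is *tight* if $\pi$ can be chosen so that, in addition, $w(Q)\ge\pi(v)-\pi(u)$ for every directed $u$–$v$ path $Q$ of the whole graph with $u,v\in V(F)$.

A *wire* from $u$ to $v$ is a pair of arcs $u\to c\leftarrow v$ whose *midpoint* $c$ meets no other arc. Its *value* is $w(uc)-w(vc)$. In a balanced subgraph this equals $\pi(v)-\pi(u)$, just as for a directed path.

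A *port* consists of two vertices $a,b$ of in-degree zero, called its *nodes*, and two wires from $a$ to $b$, with midpoints $c,c'$. Its *value* is the value of the first wire minus that of the second. We write $w(I)$ for the value of a port $I$, and list its weights in the order $(ac,bc,ac',bc')$.

**Lemma 7.** A program of size at most $N$ and gain $\Lambda$ yields a simple acyclic digraph $H$ with disjoint ports $I,O$ and a family of undirected cycles, called *rings*. There are $O(N)$ vertices, arcs and rings. Each ring, viewed as a digraph, has at most six sources and six sinks. Moreover:

- **(A1)** If all rings are balanced, then $w(O)=\Lambda w(I)$.
- **(A2)** Some weighting makes all rings tight and has port weights $(1,0,0,0)$ and $(\Lambda,0,0,0)$.
- **(A3)** A ring containing both nodes of $I$ contains a wire of $I$.

*Proof.* Start with $X$. For each register, add two new vertices joined by a *register wire*. Add a hub $o$, with a wire called a *spoke* from $o$ to each vertex of $X$ and to each end of a register wire.

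To *link* $u$ to $v$ means to add a new wire from $u$ to $v$ and to declare as a ring the cycle formed by this wire and the spokes to $u$ and $v$.

Write each equation as a signed sum equal to zero. Its terms correspond to vertex-disjoint register wires and at most one path of $X$. Traverse each of these forwards or backwards according to its sign. Link the end of each traversal to the start of the next, cyclically, and declare the resulting cycle a ring.

Finally, add a link parallel to each of the wires of $y_{\rm in}$ and $y_{\rm out}$. This forms the ports $I$ and $O$, with the register wire first. The size bounds and (A3) are immediate.

For (A1), let $\gamma(v)$ be the value of the spoke to $v$. Normalize the value of each register wire, link, or arc of $X$ from $u$ to $v$ by adding $\gamma(u)-\gamma(v)$. This preserves signed sums around cycles. If all rings are balanced, every link has normalized value zero. The normalized values of the arcs and register wires therefore solve the program. The port values are $y_{\rm in}$ and $y_{\rm out}$.

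For (A2), take a geodesic solution with $y_{\rm in}=1$. Use the weights $z$ on $X$, the weights $(y,0)$ on the wire of each register $y$, and zero elsewhere. Every ring $F$ is then balanced.

Consider a directed path between two vertices of $F$. If it ends in a midpoint, its last arc belongs to $F$ and can be removed. Any nontrivial remainder lies in $X$. Now $F$ meets $X$ either in at most one vertex or in one shortest path. In the second case, the remainder joins two vertices of that path in their order, since $X$ is acyclic. Subpaths of shortest paths are shortest, so $F$ is tight. ∎

## 6. Folding

The next lemma composes $Jh$ copies of $H$. For fixed $N$, it uses only $O(J+h)$ vertices and groups the rings into $O(J)$ classes. Each class will become one commodity.

**Lemma 8.** For integers $J,h\ge1$, put $\Gamma=\Lambda^{Jh}$. There is a simple acyclic digraph $G_0$ with $O(Nh+N^2J)$ vertices, $O(NJh)$ arcs and disjoint ports $I,O$. It has $O(NJ)$ subgraphs $F_i$, with $O(NJh)$ sources and sinks in total, such that:

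- **(B1)** If all $F_i$ are balanced, then $w(O)=\Gamma w(I)$.
- **(B2)** Some weighting with $w(I)=1$ makes all $F_i$ tight.
- **(B3)** If $F_i$ contains one node of $I$, and some vertex of $F_i$ is reachable from the other node, then $F_i$ contains a wire of $I$.

There is also a *level* function $\tau:V(G_0)\to\mathbb Z_{\ge0}$ that strictly increases along arcs and vanishes at the nodes of $I$.

*Proof.* Let $W=O(N)$ bound the numbers of vertices, arcs and rings of $H$.

**The chain.** Take copies $H_1,\dots,H_{Jh}$, and identify the output port of each with the input port of the next. Number the ports so that $H_j$ lies between ports $j-1$ and $j$. For $\sigma\in[J]$, *row* $\sigma$ is the union of the copies $H_j$ with $(\sigma-1)h<j\le\sigma h$.

For each row, each ring of $H$ and each parity, let $F_i$ be the union of the copies of that ring in those $H_j$ of the row for which $j$ has that parity. Discard empty unions.

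Weight $H_j$ by $\Lambda^{j-1}$ times the weighting in (A2). These weights agree on shared ports; call the result $w^1$. Every arc entering a vertex of $H_j$ belongs to $H_j$, so a directed path ending in $H_j$ lies within $H_j$. Copies of equal parity are disjoint. Hence each $F_i$ is tight in the chain, with some potential $\pi_i^1$.

**Coordinates.** Call a vertex *inner* if it belongs to no port. Label an inner vertex by its original in $H$, and a port vertex by its role $a,b,c$ or $c'$. Give port nodes level $0$ and port midpoints level $2$. Give inner vertices levels in $\{3,\dots,W+2\}$, following a fixed topological order of $H$. The level $\tau$ depends only on the label and increases along arcs.

Let $x_0,x_1,\dots$ be the sequence $0,1,\dots,h,h-1,\dots,0,1,\dots$. Assign positions $p(v)$ as follows.

- A node of port $j$ has position $x_j$.
- A midpoint of port $j$ has position $x_j+2\sigma$ if the port lies only in row $\sigma$, and $x_j+2\sigma+1$ if it lies in rows $\sigma$ and $\sigma+1$.
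- An inner vertex $v$ of $H_j$, in row $\sigma$, has position $x_j+\sigma\tau(v)$.

The *slope* of an arc is $\theta=\Delta p/\Delta\tau$. An arc shared by rows $\sigma$ and $\sigma+1$ has slope $\sigma+\frac12$. Every other arc of row $\sigma$ has slope within $\frac13$ of $\sigma$. Thus, for $\sigma\in[J]$,
$$\text{an arc belongs to row }\sigma\iff\sigma\text{ is a nearest integer to its slope}.\tag{1}$$

**Identification.** Obtain $G_0$ by identifying vertices with the same label and position, except that the vertices of ports $0,h,2h,\dots,Jh$ are kept separate. The numbers $x_j$ within a row are distinct, so each row embeds injectively.

The levels show that $G_0$ is acyclic. Parallel arcs would have equal slopes, and so by (1) would lie in a common row. Hence $G_0$ is simple. There are at most $W$ labels and $O(h+WJ)$ positions, which gives the vertex bound. The other counts follow from the chain.

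Let $I$ and $O$ be the first and last ports. Applying (A1) to each copy gives (B1).

For (B3), note that $F_i$ must lie in row $1$. All arcs leaving a node of $I$ lie in that row and end in wire midpoints. These remain sinks in $G_0$, because identification preserves labels. A ring through a midpoint contains both ends of its wire. So $F_i$ contains both nodes of $I$, and (A3) applies.

**Tightness.** Define
$$\psi_\sigma(v)=2\sigma p(v)-\sigma^2\tau(v),\qquad w^0(uv)=\max_{\sigma\in\mathbb Z}\big(\psi_\sigma(v)-\psi_\sigma(u)\big).$$
On an arc of slope $\theta$,
$$\Delta\psi_\sigma=\big(\theta^2-(\theta-\sigma)^2\big)\Delta\tau.$$
By (1), the integer $w^0-\Delta\psi_\sigma$ is zero on the arcs of row $\sigma$ and at least $1$ on all other arcs.

Put $w=w^1+Kw^0$. For $F_i$ in row $\sigma$, use the potential $\pi_i^1+K\psi_\sigma$. It balances $F_i$. Paths within the row satisfy the tightness inequality because they do so in the chain. Every other path gains slack at least $K$. There are finitely many paths, so a large $K$ makes all $F_i$ tight.

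Finally, $w^0$ is a potential difference on $I$, so $w(I)=w^1(I)=1$. This proves (B2). ∎

## 7. The networks

A *shift* replaces $w(uv)$ by $w(uv)+\varphi(v)-\varphi(u)$ for some vertex function $\varphi$. Shifts preserve tightness and port values.

In both networks below, we give each $F_i$ two new vertices $s_i,t_i$. We join $s_i$ to the sources of $F_i$, and the sinks of $F_i$ to $t_i$. An *$F_i$-route* goes from $s_i$ along a directed source–sink path of $F_i$ to $t_i$.

Every arc of $F_i$ lies on such a route. Hence **any weighting for which all $F_i$-routes are shortest balances $F_i$**, with the distance from $s_i$ as potential.

### 7.1 The directed network

Shift the weighting in (B2) so that it is nonnegative and the ports $I,O$ have weights $(1,0,0,0)$ and $(\Gamma,0,0,0)$. To do so, choose $\varphi$ on each of these ports to make its last three weights zero. Put $\varphi=K\tau$ elsewhere, with $K$ large.

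Let $e_0=ac$ and $\bar e=\bar a\bar c$ be the first arcs of $I$ and $O$. Let $\pi_i$ certify that $F_i$ is tight. Take $C\ge\max_{i,v}|\pi_i(v)|$, and create the following commodities, using new vertices.

- **Commodity $i\ge1$**, from $s_i$ to $t_i'$. Give each arc $s_iv$ weight $C+\pi_i(v)$ and each arc $vt_i$ weight $C-\pi_i(v)$. Add an arc $t_it_i'$ of weight $\Gamma$. Designate the $F_i$-routes extended by this arc.
- **Commodity $0$**, from $s_0$ to $t_0'$. Add arcs $s_0a$ and $ct_0$ of weight zero, and $t_0t_0'$ of weight $\Gamma$. Designate its only path, $s_0,a,c,t_0,t_0'$.
- **Commodity $*$**, from $s_*$ to $t_*$. Add arcs $s_*\bar a$, $\bar ct_*$, and $s_*t_i$, $t_i't_*$ for all $i\ge0$, all of weight zero. Designate the path $s_*,\bar a,\bar c,t_*$ and all paths $s_*,t_i,t_i',t_*$.

The seed is $e_0$. Let $Z$ consist of the six zero arcs of $I$ and $O$, together with the zero arcs added for commodities $0$ and $*$.

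This weighting is admissible. For $i\ge1$, tightness shows that every $s_i$–$t_i$ path has length at least $2C$, with equality on $F_i$-routes. Every $s_*$–$t_*$ path contains $\bar e$ or some $t_it_i'$, so it has length at least $\Gamma$.

Conversely, every admissible weighting has $w(\bar e)=\Gamma$ by (B1). Commodity $*$ then forces $w(t_it_i')=\Gamma$ for all $i\ge0$. So every commodity has distance at least $\Gamma$.

Take $w,f,g$ from Lemma 5. Add a *bypass* arc $s_0t_0$ of constant latency $1$. Increase the demand of commodity $0$ by $T$, and in $f$ send the extra traffic along the designated path. Obtain $g'$ from $g$ by sending the entire new demand of commodity $0$ over the bypass.

The load $g'_{e_0}$ does not depend on $T$, so $f_{e_0}>g'_{e_0}$ for large $T$. Every other original arc of positive weight still has $f_e-g'_e=1$. On the original arcs, define
$$\ell_e(x)=w_e\,\frac{\max\{0,x-g'_e\}}{f_e-g'_e}\quad\text{if }w_e>0,\qquad \ell_e\equiv0\quad\text{otherwise}.$$

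Under $f$ these latencies equal $w$. Only commodity $0$ can use the bypass, and it gains nothing by doing so. Thus $f$ is Nash, and **every commodity has latency at least $\Gamma$**.

Now delete the arc $s_0a$. The flow $g'$ remains feasible. In it, commodity $0$ uses its only path, which has latency $1$, and all other commodities have latency $0$. Thus $g'$ is Nash, and **every commodity has latency at most $1$**. In particular, the PoA before the deletion is at least $\Gamma$.

### 7.2 The undirected network

Double the weighting in (B2), and shift it so that the two wires of $I$ have values $1$ and $-1$. Call the result $w$, and let $\pi_i$ certify tightness. Put $w(s_iv)=\pi_i(v)$ and $w(vt_i)=-\pi_i(v)$.

Give all $s_i$ level $-1$, and all $t_i$ a common level $L$ above the levels of $G_0$. Add $K\Delta\tau$ to the weight of every arc, with $K$ large, and forget the directions. Add the seed edge $e_0=\{a,b\}$, of weight $1$, between the nodes of $I$. Take $Z=\emptyset$.

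For commodity $(s_i,t_i)$, designate the $F_i$-routes. Add two more commodities:

- $(a,c)$, with designated paths $a,c$ and $a,b,c$;
- $(b,c')$, with designated paths $b,c'$ and $b,a,c'$.

We check admissibility. For large $K$ all weights are positive, and no shortest path of a commodity descends in level. The two extra commodities have only their designated paths as non-descending paths. The wire values make these tie.

A non-descending $s_i$–$t_i$ path avoiding $e_0$ has length at least $K(L+1)$ by tightness, with equality on $F_i$-routes. One that uses $e_0$ begins $s_i,a,b$ or $s_i,b,a$. Then (B3) shows that $F_i$ contains a wire of $I$. So $|\pi_i(a)-\pi_i(b)|=1=w(e_0)$, and the same lower bound holds.

In any admissible weighting, the two extra commodities force the wires of $I$ to have values $1$ and $-1$. By (B1), $O$ then has value $2\Gamma$, so one of its edges has weight at least $\Gamma$. Lemma 5 gives PoA at least $\Gamma$.

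### 7.3 Choice of parameters

Use the program of Lemma 6. For some absolute $C_1\ge1$, both networks have at most $C_1(Nh+N^2J)$ vertices, $C_1NJh$ edges and $C_1NJ$ commodities. They satisfy
$$\log\Gamma\ge\delta NJh\log N.$$
Let $\rho=\kappa n/\bar m\in[1,\kappa]$, and choose
$$N=\max\{N_0,\lfloor\rho^{1/3}\rfloor\},\qquad h=\Big\lfloor\frac n{2C_1N}\Big\rfloor,\qquad J=\Big\lfloor\min\Big\{\frac\kappa{2C_1N^2},\frac{\bar m}n\Big\}\Big\rfloor.$$

Since $N^2\le\max\{N_0^2,\kappa^{2/3}\}$, both $h$ and $J$ are at least $1$ once $\kappa\ge k_0$, for a suitable constant $k_0$. The networks then have at most $n/2+\kappa/2\le n$ vertices, $\bar m$ edges and $\kappa$ commodities.

Since $N^2\le N_0^2\rho$, we have $\kappa/N^2\ge\bar m/(nN_0^2)$. Hence $J=\Omega(\bar m/n)$ and $NJh=\Omega(\bar m)$. Also $\log N=\Omega(\log2\rho)$. Therefore $\log\Gamma=\Omega(\Phi)$.

This proves Theorem 2, and the lower bounds of Theorem 1 for $k\ge k_0$.

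## 8. Few commodities

For $k<k_0$ we have $\Phi=O(n)$. The directed lower bound is then the two-commodity result of [9] quoted in Section 1. The next proposition supplies the undirected one.

**Proposition 9.** For every $p\ge2$, some undirected three-commodity instance with $O(p)$ vertices and edges has PoA at least $2^{p-1}$.

*Proof.* Take as vertices the following points $(x,y)$ of the plane:
$$o=(0,0),\qquad a_j=(2^j,0)\quad(1\le j\le p+1),$$
$$b_j=(2^j,2^j),\qquad c_j=(2^{j+1},2^j)\quad(1\le j\le p).$$
Assign to each the vector $\pi=(x,y,0)$, except that $\pi(a_1)=(1,-1,-1)$. In all cases $x=\pi_1-\pi_3$ and $y=\pi_2-\pi_3$. Consider these pairs of vertices:

- $(o,a_j)$ and $(b_j,c_j)$, which have equal $y$;
- $(a_j,b_j)$ and $(c_j,a_{j+1})$, which have equal $x$;
- $(o,b_j)$ and $(a_j,c_j)$, which have equal $x-y$.

Each pair $(u,v)$ thus has equal $\pi_i-\pi_{i'}$ for specified indices $i\ne i'$. Join $u$ and $v$ to a new vertex $z$ with $\pi(z)=\pi(u)+K(\mathbf e_i+\mathbf e_{i'})$. Add the seed edge $\{o,a_1\}$, and take $Z=\emptyset$. Weight every edge by $\|\Delta\pi\|_\infty$. For large $K$, both $\pi_i$ and $\pi_{i'}$ increase by exactly the edge weight along $u\to z$ and along $v\to z$.

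For $i=1,2,3$, join new terminals $s_i$ and $t_i$ to every non-terminal vertex $v$, with weights $C+\pi_i(v)$ and $C-\pi_i(v)$ respectively. For large $C$, the $s_i$–$t_i$ distance is $2C$. Designate all shortest $s_i$–$t_i$ paths. These include $s_i,u,v,t_i$ whenever $uv$ is an edge along which $\pi_i$ increases by exactly the weight.

Let $w'$ be any admissible weighting, and let $\pi_i'$ be the $w'$-distance from $s_i$. Along each such edge, $\pi_i'$ increases by exactly the $w'$-weight. Hence $x'=\pi'_1-\pi'_3$ and $y'=\pi'_2-\pi'_3$ satisfy all the listed equalities.

Translate these coordinates so that $o$ is at the origin. The seed gives $x'(a_1)=2$. If $a_j$ is at $(t,0)$, the equalities put $b_j$ at $(t,t)$, then $c_j$ at $(2t,t)$, and then $a_{j+1}$ at $(2t,0)$. So $x'(a_{p+1})=2^{p+1}$.

Across an edge, $x'$ changes by at most twice the weight. A path of two edges joins $o$ to $a_{p+1}$, so one of these edges has weight at least $2^{p-1}$. Lemma 5 applies. ∎

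Together with Propositions 3 and 4 and Section 7, this completes the proof of Theorem 1.
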